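\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\te}{\theta}
\newcommand{\pd}{\partial}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Steady Euler flows in arbitrary dimension]{Steady Euler flows on closed manifolds of arbitrary dimension without symmetries}
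\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on any closed manifold of dimension $n\geq3$, the stationary Euler equations have nonzero classical solutions for a set of metrics that is open in $C^2$ and dense in $C^1$ within each conformal class. The solutions are thin jets supported around a closed geodesic, and can be taken of class $C^k$ for any~$k$. The construction also covers all closed manifolds of sufficiently pinched negative curvature.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed connected manifold $M$ of dimension $n$ with a smooth Riemannian metric~$g$. A steady ideal fluid on $M$ is described by a vector field $u$ and a pressure function $p$ such that
\begin{equation}\label{euler}
\left\{
\begin{array}{rcll}
\nabla_uu+\nabla p&=&0&\text{in }M\\
\Div_g u&=&0&\text{in }M.
\end{array}
\right.
\end{equation}
This paper deals with the most basic question about these equations: when the metric is given, is there a classical solution with $u\not\equiv0$?

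On orientable manifolds of dimension two and three the answer is always yes, because \eqref{euler} contains a linear elliptic problem. Rotated gradients of Laplace eigenfunctions and eigenfields of the curl operator are solutions~\cite{AK}. Neither has a linear counterpart when $n\geq4$. Killing fields and harmonic fields solve \eqref{euler} in every dimension, but a generic metric has no Killing fields, and harmonic fields exist only if the first Betti number is positive.

The structure of steady flows in higher dimensions was studied by Ginzburg and Khesin~\cite{GK}. Ghrist~\cite{Gh} and Cardona~\cite{Ca} constructed large families of examples, in which the metric is chosen to suit the vector field. On flat tori, convex integration yields many bounded weak solutions~\cite{CS}. For a prescribed metric in dimension $n\geq4$, however, all the classical solutions we are aware of are harmonic or rely on some special geometric structure. To our knowledge it has been an open problem whether nonzero solutions exist for even one open set of metrics on a manifold such as~$S^4$.

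Our main result provides such a set on every closed manifold, and shows that it is dense in the $C^1$ topology.

\begin{theorem}\label{T.main}
Let $M$ be a closed manifold of dimension $n\geq3$. There is a set $\cU$ of smooth metrics on $M$ with the following properties:
\begin{enumerate}[{\rm (i)}]
\item $\cU$ is open in the $C^2$ topology.
\item In each conformal class, $\cU$ is dense in the $C^{1,s}$ topology for all $s<1$.
\item For every $g\in\cU$ and every integer $k\geq1$, Problem~\eqref{euler} has infinitely many solutions of class $C^k$, with different supports, whose Bernoulli function $\frac12|u|^2+p$ is not constant.
\end{enumerate}
\end{theorem}

The set $\cU$ consists of the metrics having a closed geodesic along which a certain matrix ODE has a suitable periodic solution. We call such geodesics \emph{confining} (Definition~\ref{D.conf}). The condition can be verified for concrete metrics, and this gives the next result. It applies in particular to sufficiently pinched Gromov--Thurston manifolds~\cite{GT}. Recall that a closed negatively curved manifold has no Killing fields.

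\begin{theorem}\label{T.neg}
For each $n\geq3$ there is $\delta_n>0$ such that conclusion {\rm (iii)} of Theorem~\ref{T.main} holds for every closed Riemannian $n$-manifold with sectional curvature in $[-1-\delta_n,-1]$. It also holds for all metrics $C^2$-close to a locally symmetric metric of negative curvature on a closed manifold.
\end{theorem}

We do not settle the existence question for every metric. The Ricci curvature is negative in the direction of a confining geodesic, so $\cU$ contains no metric with nonnegative Ricci curvature. We also do not know whether one can take $k=\infty$.

The solutions are jets of thickness $\ep$ that follow the geodesic. Their streamlines are closed, and the fluid is at rest outside the jet. The proof runs as follows. As $\ep\to0$, arclength along the geodesic becomes a time variable, and the cross section of the jet moves like an $(n-1)$-dimensional incompressible fluid under the tidal force of the curvature. This limit problem has ellipsoidal solutions, similar to the affine motions of Dirichlet and Riemann (see~\cite{Si}), and a confining geodesic carries a periodic one. Its streamlines need not be closed, but a variational argument lets us close them by adding a very small swirl. We then linearize the equations for $\ep>0$. Once the relabelings of the streamlines are accounted for, the linear problem is coercive in a weighted space, uniformly in~$\ep$. The reason is that the pressure increases toward the edge of the jet while the speed decreases. A Nash--Moser iteration then produces exact solutions.

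The closest earlier work is three-dimensional. Compactly supported steady flows on $\R^3$ were discovered by Gavrilov~\cite{Ga}; these and the flows in~\cite{CLV,EF} are axisymmetric. Lortz~\cite{Lo} found equilibria with closed field lines in domains with a plane of symmetry. Toroidal equilibria without continuous symmetries were recently obtained through Nash--Moser schemes by G\'omez-Serrano, Liehr and Taylor~\cite{GLT} and by Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas~\cite{EPP}; as in the latter paper, our unknown is an embedding of a reference domain. Nilsson, Wahl\'en and Weber~\cite{NWW} construct flows in a periodic slab using two tools that also appear here: the positivity of a second variation when the speed decreases toward the boundary, and norms in which a transverse derivative counts as several tangential ones. This positivity is an instance of the energy principle of~\cite{BFKK}. Our degenerate weight resembles those used for the physical vacuum~\cite{CoSh}. Pulling a shrinking free boundary problem back to a fixed domain, where it is smooth in the scale, is a technique from the theory of overdetermined problems~\cite{PS,DEP}.

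Section~\ref{S.conf} introduces confining geodesics, shows that they exist under the hypotheses of both theorems, and constructs the limit solution. The jets are built in Section~\ref{S.proof}.

\section{Analysis of confining geodesics}\label{S.conf}

Let $\gamma$ be a closed geodesic of length $\ell$, parametrized by arclength. We denote by $K$ the symmetric endomorphism of its normal bundle such that $\langle Kv,v\rangle$ is minus the sectional curvature of the plane spanned by $\gamma'$ and the unit normal~$v$. Fix a parallel orthonormal normal frame $e_i(t)$, $t\in\R$, and consider the Fermi coordinates
\[
F(t,x):=\exp_{\gamma(t)}\Big(\sum_i x_ie_i(t)\Big),\qquad x\in\R^{n-1}.
\]
There is a matrix $h\in O(n-1)$ with $F(t+\ell,hx)=F(t,x)$. Endomorphisms of the normal bundle are then matrix functions satisfying $Q(t+\ell)=hQ(t)h^{-1}$.

\begin{definition}\label{D.conf}
The geodesic $\gamma$ is \emph{confining} if it is embedded and there are smooth symmetric endomorphisms $P>0$ and $S$ of its normal bundle, and a function $\mu>0$ on $\gamma$, such that
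\begin{equation}\label{PS}
P'=SP+PS,\qquad S'+S^2=K-\mu P^{-1},\qquad \det P=1.
\end{equation}
\end{definition}

\begin{remark}
Equations \eqref{PS} force $\tr S=0$ and
\begin{equation}\label{mu}
\mu=\frac{\tr K-\tr S^2}{\tr P^{-1}}.
\end{equation}
In particular $\mathrm{Ric}(\gamma',\gamma')=-\tr K<0$. If $K$ is parallel and positive definite, a solution is given by $S=0$, $P=\mu K^{-1}$ and $\mu=(\det K)^{1/(n-1)}$.
\end{remark}

With $\mu$ defined by \eqref{mu}, we regard \eqref{PS} as an ODE on the manifold of pairs $(P,S)$ with $P>0$, $\det P=1$ and $\tr S=0$. A solution $(\dot P,\dot S)$ of its linearization satisfies $\tr(P^{-1}\dot P)=0$ and
\[
\dot P'=\dot SP+P\dot S+S\dot P+\dot PS,\qquad
\dot S'=-S\dot S-\dot SS+\mu P^{-1}\dot PP^{-1}-\dot\mu P^{-1}.
\]
Consequently,
\begin{equation}\label{mono}
\big(\tr\dot S\dot P\big)'=2\tr(\dot SP\dot S)+\mu\tr\big((P^{-1}\dot P)^2\big).
\end{equation}
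When $\mu>0$, this is positive along every nonzero solution.

\begin{proposition}\label{P.open}
The set $\cU$ of metrics on $M$ that have a confining geodesic satisfies {\rm (i)} and {\rm (ii)} of Theorem~\ref{T.main}.
\end{proposition}

\begin{proof}
Let $\gamma$ be confining. By \eqref{PS}, its index form on periodic normal fields is
\[
\int_0^\ell\big(|v'|^2+\langle Kv,v\rangle\big)=\int_0^\ell\big(|v'-Sv|^2+\mu\langle P^{-1}v,v\rangle\big),
\]
so $\gamma$ is nondegenerate. A $C^2$-close metric therefore has a nearby embedded closed geodesic, whose data $(K,h,\ell)$ are uniformly close to those of~$\gamma$. The pair $(P(0),S(0))$ is a fixed point of the time-$\ell$ map of \eqref{PS} followed by conjugation by~$h^{-1}$. By \eqref{mono}, the derivative of this map does not have the eigenvalue~$1$. Hence the fixed point persists, and $\mu$ remains positive. This proves~(i).

Now let $g$ be any metric. It has a closed geodesic $\gamma$ by the Lyusternik--Fet theorem~\cite{LF}, and we take it prime. It has finitely many multiple points, at which the branches have different tangent lines. Since $n\geq3$, near each of these points we can replace the branches by nearby disjoint geodesic segments and join them smoothly to~$\gamma$. This gives embedded curves $\gamma_j\to\gamma$ in $C^\infty$ whose curvature vectors tend to zero in $C^\infty$ and vanish in a fixed neighborhood of the multiple points. We can thus choose functions $\varphi_j\to0$ in $C^\infty(M)$ that vanish on $\gamma_j$ and whose gradient along $\gamma_j$ is its curvature vector. Then $\gamma_j$ is a geodesic of $e^{2\varphi_j}g$.

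We may therefore assume that $\gamma$ is embedded. With a cutoff function $\chi$ equal to $1$ near $0$, set
\[
\varphi(F(t,x)):=\tfrac12\chi(|x|/\delta)\,\langle(I-K(t))x,x\rangle .
\]
Both $\varphi$ and $d\varphi$ vanish on $\gamma$. Hence $\gamma$ is a geodesic of $e^{2\varphi}g$, and the new endomorphism $K$ is the old one plus the normal Hessian of $\varphi$, that is, the identity. So $e^{2\varphi}g\in\cU$. Since $\|\varphi\|_{C^{1,s}}=O(\delta^{1-s})$, (ii) follows.
\end{proof}

\begin{proposition}\label{P.neg}
If $\delta_n$ is small enough, the metrics in Theorem~\ref{T.neg} belong to~$\cU$.
\end{proposition}

\begin{proof}
A closed negatively curved manifold is not simply connected, and a shortest noncontractible loop is an embedded closed geodesic. In the locally symmetric case $K$ is parallel and positive definite, so this geodesic is confining, and we can use that $\cU$ is open.

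In the pinched case, $|K(t)-I|\leq\delta_n$ for all~$t$. When $K=I$, the point $(P,S)=(I,0)$ is an equilibrium of \eqref{PS} with $\mu=1$. It is hyperbolic, since by \eqref{mono} the linearized equation has no nonzero periodic solutions. Hence, for $\delta_n$ small depending only on $n$, there is exactly one solution of \eqref{PS} that stays in a fixed small neighborhood of $(I,0)$ for all $t\in\R$. (This is the contraction principle, applied with the bounded inverse of the linearization on bounded functions.) Along this solution $\mu>0$. By uniqueness it coincides with $(h^{-1}P(t+\ell)h,h^{-1}S(t+\ell)h)$, so it defines endomorphisms of the normal bundle.
\end{proof}

The next proposition gives the limit of our jets, whose streamlines are the curves $\te\mapsto F(\te,\ep A(\te)y)$.

\begin{proposition}\label{P.close}
Let $\gamma$ be confining. There are a smooth map $A\colon\R\to SL(n-1,\R)$, a smooth $\ell$-periodic function $\mu>0$, an integer $N\geq1$ and a matrix $r\in O(n-1)$ with $r^N=I$ such that
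\begin{equation}\label{A}
A''=KA-\mu A^{-T},\qquad A(\te+\ell)=hA(\te)r^{-1}.
\end{equation}
Moreover, with $L:=N\ell$ and $\omega:=A^TA'-(A')^TA$, there is $c_0>0$ such that
\begin{equation}\label{index}
\int_0^L\big(|A\eta'|^2-\langle\omega\eta',\eta\rangle\big)\geq c_0\int_0^L|\eta'|^2
\end{equation}
for all $L$-periodic $\eta\colon\R\to\R^{n-1}$ of class $H^1$ with zero mean.
\end{proposition}

\begin{proof}
Let $(P,S,\mu_0)$ solve \eqref{PS}, and define $A_0$ by $A_0'=SA_0$, $A_0(0)=P(0)^{1/2}$. Then $A_0A_0^T=P$, $\det A_0=1$, $A_0''=KA_0-\mu_0A_0^{-T}$, and $A_0^TA_0'$ is symmetric. The function $h^{-1}A_0(\te+\ell)$ solves the same linear equation and gives the same $P$, so it equals $A_0(\te)r_0^{-1}$ for some $r_0\in O(n-1)$. We need to replace $r_0$ by a matrix of finite order.

Consider the Hilbert manifold of $H^1_{\rm loc}$ maps $B\colon\R\to SL(n-1,\R)$ with $B(\te+\ell)=hB(\te)r_0^{-1}$. For a skew matrix $\Omega$ commuting with $r_0$, set
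\[
I_\Omega(B):=\frac12\int_0^\ell\big(|B'+B\Omega|^2+\langle KB,B\rangle\big)\,d\te .
\]
The maps $A_0q$, where $q\in SO(n-1)$ commutes with $r_0$, form a compact manifold $\mathcal C$ of critical points of~$I_0$. Let $\Xi$ be traceless, with $\Xi(\te+\ell)=r_0\Xi(\te)r_0^{-1}$. Integrating by parts and using that $A_0^TA_0'$ is symmetric, we find
\[
\frac{d^2}{dt^2}\Big|_{t=0}I_0(A_0e^{t\Xi})=\int_0^\ell\Big(|A_0\Xi'|^2+\frac{\mu_0}2|\Xi+\Xi^T|^2\Big)\,d\te .
\]
This Hessian is Fredholm, and its kernel is the tangent space of~$\mathcal C$. By invariance the same is true at every point of~$\mathcal C$. The Lyapunov--Schmidt reduction \cite[Chapter~2]{AM} then yields, for small $\Omega$, a compact manifold at distance $O(|\Omega|)$ from $\mathcal C$ such that the critical points of the restriction of $I_\Omega$ to it are critical points of~$I_\Omega$. Let $B$ be a minimum of this restriction, and put
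\[
A:=Be^{\te\Omega},\qquad r:=r_0e^{-\ell\Omega}.
\]
Then $A$ satisfies \eqref{A} with a Lagrange multiplier $\mu$. Differentiating $\det A=1$ twice gives
\[
\mu=\frac{\tr K-\tr\big((A'A^{-1})^2\big)}{|A^{-1}|^2}.
\]
As $\Omega\to0$, $A$ approaches $\mathcal C$ in $H^1([0,\ell])$, hence in $W^{2,1}$ by the equation, hence in~$C^1$. So $\mu\to\mu_0$ uniformly. The matrix $\omega$ is constant by \eqref{A} and vanishes on $\mathcal C$, so averaging it over $[0,\ell]$ shows that $|\omega|\leq C|\Omega|$.

The matrix $r_0$ is an orthogonal sum of plane rotations and entries $\pm1$. Given $\kappa>0$, Dirichlet's approximation theorem provides an even $N$ such that $N$ times each rotation angle is within $\kappa$ of $2\pi\mathbb Z$. We can then choose $\Omega$ with the same blocks so that $r^N=I$ and $N\ell|\Omega|\leq C\kappa$. Thus $L|\omega|\leq C\kappa$ with $C$ independent of~$\kappa$. By Wirtinger's inequality, the second term in \eqref{index} is at most $C\kappa\int|\eta'|^2$ in absolute value. Since $A^{-1}$ is bounded uniformly in $\kappa$, it suffices to take $\kappa$ small.
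\end{proof}

\section{Proof of Theorems~\ref{T.main} and~\ref{T.neg}}\label{S.proof}

In view of Propositions~\ref{P.open} and~\ref{P.neg}, both theorems follow from this one:

\begin{theorem}\label{T.jet}
Let $\gamma$ be a confining geodesic and let $k\geq1$. For all small enough $\ep>0$ there is a solution $(u,p)$ of \eqref{euler} of class $C^k(M)$ whose support is a closed tubular neighborhood of $\gamma$ of thickness comparable to~$\ep$. In the interior of this tube $u$ does not vanish, all its orbits are closed, and the Bernoulli function is positive.
\end{theorem}

We prove it in four steps. Throughout, $A,\mu,r,L$ are given by Proposition~\ref{P.close}, and
\[
\al:=2k+2,\qquad \beta:=\frac1{\al+1}.
\]
Constants may depend on these data, but never on~$\ep$.

\subsection*{Step 1: The rescaled equations on a fixed domain}

Let $\TT:=\R/L\mathbb Z$ and let $\DD$ be the closed unit ball of $\R^{n-1}$. We use coordinates $(\te,y)\in\TT\times\DD$. A prime denotes $\pd_\te$, a bar denotes the mean over $\TT$, and $\Pi f:=f-\bar f$. On vector fields and forms these act componentwise. From now on $\nabla$ is the Euclidean gradient in $y$, and $\Div$ is the Euclidean divergence in $(\te,y)$. We set $c:=\bar\mu>0$ and $w_0:=\frac12(1-|y|^2)$, and fix a smooth radial function $\chi$ equal to $1$ for $|y|\leq\frac14$ and to $0$ for $|y|\geq\frac12$.

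The unknown is $U=(\tau,z,m,\psi)$. Here $\tau,m$ are functions on $\TT\times\DD$ with $\bar m=c$, the map $z$ takes values in $\R^{n-1}$, and $\psi$ is a function of $y$ alone. We require $U$ to be \emph{invariant} under $\Gamma(\te,y):=(\te+\ell,ry)$, meaning that $\tau,m,\psi$ are $\Gamma$-invariant and $z\circ\Gamma=rz$. Define
\begin{gather*}
T:=\te+\ep^2\tau,\qquad Y:=A(\te)(y+z),\qquad w:=w_0+\chi\psi,\\
\Phi:=F(T,\ep Y).
\end{gather*}
By \eqref{A}, $\Phi\circ\Gamma=\Phi$. As $r^N=I$, the map $\Phi$ is defined on $\TT\times\DD$. We consider its rescaled energy, acceleration $1$-form and Jacobian,
\[
e:=\frac{|\Phi'|_g^2-1}{2\ep^2},\qquad a:=\frac1{\ep^2}\,g\Big(\frac{D\Phi'}{d\te},d\Phi\Big),\qquad \Phi^*dV_g=:\ep^{n-1}J\,d\te\,dy .
\]
Since $a=\ep^{-2}g(\Phi',d\Phi)'-de$, we have
\begin{equation}\label{meana}
\bar a=-d\bar e,\qquad a(\pd_\te)=e'.
\end{equation}

These quantities are regular at $\ep=0$. Indeed, in Fermi coordinates
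\[
g_{tt}=1+\langle Kx,x\rangle+O(|x|^3),\qquad g_{ti}=O(|x|^2),\qquad g_{ij}=\delta_{ij}+O(|x|^2).
\]
Hence $|\Phi'|_g^2=T'^2+2\ep^2\cL_\ep(T,T',Y,Y')$, where $\cL_\ep$ is smooth in all its arguments, including $\ep$, and $\cL_0=\frac12(|Y'|^2+T'^2\langle K(T)Y,Y\rangle)$. It follows that $e=\tau'+\frac12\ep^2\tau'^2+\cL_\ep$ and $a=a_T\,dT+a_Y\cdot dY$, where
\begin{equation}\label{aTY}
a_T=\tau''+(\pd_{T'}\cL_\ep)'-\pd_T\cL_\ep,\qquad a_Y=(\pd_{Y'}\cL_\ep)'-\pd_Y\cL_\ep .
\end{equation}
Likewise $J$ is smooth in $\ep$, and equals $\det\nabla Y$ when $\ep=0$.

With $b:=m\,dw+\beta w\,dm$, we define $E(U)=(E_1,E_2,E_3)$ by
\[
E_1:=\Pi(a-b),\qquad E_2:=\Pi\log J,\qquad E_3:=\bar e+cw-\frac c2 .
\]
Since $\bar b=c\,dw$, the identity \eqref{meana} gives
\begin{equation}\label{ab}
a-b=E_1-dE_3 .
\end{equation}

The limit solution is $U_0:=(\tau_0,0,\mu,0)$, where $\tau_0$ has zero mean and
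\[
\tau_0'=\Pi\Big(\beta w_0\mu-\tfrac12|A'y|^2-\tfrac12\langle KAy,Ay\rangle\Big).
\]

\begin{proposition}\label{P.setup}
$E(U_0)=O(\ep)$ in every $C^j$ norm. If $\ep>0$ is small and $U$ is a zero of $E$ that is close enough to $U_0$ in $C^{k+1}$, then
\begin{equation}\label{up}
u\circ\Phi:=w^{\al/2}\,\Phi',\qquad p\circ\Phi:=-\ep^2\beta\,w^{\al+1}m,
\end{equation}
extended by zero, has the properties stated in Theorem~\ref{T.jet}.
\end{proposition}

\begin{proof}
Take $\ep=0$ and $U=U_0$. Then $J=1$ and $a_Y=(A''-KA)y=-\mu A^{-T}y$, so the $y$-components of both $a$ and $b$ are $-\mu y$. Their $\te$-components are $e'$ and $\beta w_0\mu'$, which agree by the choice of~$\tau_0$. Integrating by parts and using \eqref{A} we get $\bar e=\frac c2|y|^2$, so $E_3=0$. The first claim follows by smoothness in~$\ep$.

For the second, the map $(T,Y)$ on $\R\times\DD$ is uniformly $C^1$-close to the bi-Lipschitz embedding $(\te,A(\te)y)$, so it is an embedding. It intertwines $\Gamma$ with $(t,x)\mapsto(t+\ell,hx)$. Since $\gamma$ is embedded, $\Phi$ induces a diffeomorphism from $(\TT\times\DD)/\Gamma$ onto a tube around $\gamma$, and \eqref{up} is well defined. The function $w$ is positive for $|y|<1$ and equals $w_0$ near $|y|=1$. As $\al/2=k+1$, the extensions by zero are of class~$C^k$.

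Both $w$ and $J$ are independent of $\te$, so $\Div_gu=0$. By \eqref{ab} we have $a=b$. Hence the pullback by $\Phi$ of the $1$-form dual to the acceleration of $u$ is
\[
\ep^2w^\al a=\ep^2w^\al b=-d(p\circ\Phi),
\]
which proves \eqref{euler}. The orbits are the closed curves $\Phi(\cdot,y)$, and the Bernoulli function is $w^\al(\frac12+O(\ep^2))$.
\end{proof}

\subsection*{Step 2: Structure of the linearized operator}

We first fix the norms. The fields $\pd_\te$ and $y_i\pd_{y_j}-y_j\pd_{y_i}$ are called \emph{tangential} and have weight~$\frac13$. The fields $\pd_{y_i}$ have weight~$1$. For $s\in\frac13\mathbb N$, let $|f|_s$ be the maximum of $\sup|Df|$ over all products $D$ of these fields with total weight at most~$s$. For integer $j$, the norm $|\cdot|_j$ lies between those of $C^j$ and $C^{3j}$, up to constants.

\begin{proposition}\label{P.smooth}
Given an integer $j_*$, there are smoothing operators $\cS_t$, $t\geq1$, such that for integers $i,j$ and $0\leq i\leq s\leq j\leq j_*$,
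\begin{equation}\label{smooth}
|\cS_tf|_s\leq Ct^{s-i}|f|_i,\qquad |f-\cS_tf|_s\leq Ct^{s-j}|f|_j .
\end{equation}
They preserve invariance, zero mean and independence of~$\te$. Moreover, if $i<j$,
\begin{equation}\label{interp}
|f|_s\leq C|f|_i^{\frac{j-s}{j-i}}|f|_j^{\frac{s-i}{j-i}} .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cS^1_t$ be convolution along the group $\TT\times SO(n-1)$ at scale $t^{-1/3}$, with an $O(n-1)$-invariant kernel in exponential coordinates. Let $\cS^2_t$ be extension across $|y|=1$ by a radial reflection of order $j_*$, followed by convolution in $y$ with a radial kernel at scale~$t^{-1}$. Take both kernels smooth and compactly supported, with integral one and with vanishing moments of orders $1,\dots,3j_*$. Set $\cS_t:=\cS^1_t\cS^2_t$.

The operator $\cS_t^2$ commutes with the group, and the group acts linearly on the fields~$\pd_{y_i}$. A derivative of weight $s'$ that falls on the kernels costs a factor $t^{s'}$, which gives the first estimate. For the second, write $1-\cS_t=(1-\cS^1_t)+\cS^1_t(1-\cS^2_t)$. In the first term use Taylor's formula along the group. In the second put all tangential derivatives on the kernel of $\cS^1_t$ and use Taylor's formula in~$y$. Optimizing in $t$ gives \eqref{interp}.
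\end{proof}

In this step and the next, $U$ is smooth, $\ep>0$ and $\ep+|U-U_0|_4\leq\delta$, with $\delta$ small. For the moment we let $w$ vary among all smooth functions of $y$; the formulas for $E$ still make sense. Dots denote first variations.

To a pair $\xi=(\xi^0,\eta)$, with values in $\R\times\R^{n-1}$, we associate the vector field $X:=\ep^2\xi^0\pd_\te+\eta\cdot\nabla$ and the variation
\begin{equation}\label{var1}
\dot\tau:=\xi^0T'+\eta\cdot\nabla\tau,\qquad \dot z:=A^{-1}(XY).
\end{equation}
Thus $\dot T=XT$, $\dot Y=XY$ and $\dot\Phi=d\Phi(X)$. We obtain
\begin{equation}\label{var2}
\dot a=\cJ\xi+d(a(X)),\qquad \dot{\bar e}=-\ov{a(X)},\qquad \dot J/J=\Div X+X\log J,
\end{equation}
where
\[
\cJ\xi:=\dot a_T\,dT+\dot a_Y\cdot dY-\dot T\,da_T-\dot Y\cdot da_Y .
\]
By \eqref{aTY}, $\cJ$ is a second order differential operator in $\te$. It takes no $y$-derivatives of~$\xi$.

Now suppose that $\xi$ has zero mean, and let $\nu$ be a function with zero mean. We complete \eqref{var1} by
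\begin{equation}\label{var3}
\dot w:=\frac{\ov{b(X)}}c,\qquad \dot m:=Xm-\frac mc\,\ov{Xm}+\frac{\nu}{1-\beta}.
\end{equation}
Note that $\dot m$ has zero mean. Set
\[
\zeta:=Xw=\eta\cdot\nabla w,\qquad \cM\zeta:=m\Big(\zeta-\frac{\ov{m\zeta}}c\Big).
\]
Since $b(X)=m\zeta+\beta w\,Xm$ and $\beta/(1-\beta)=1/\al$, the function
\[
\pi:=b(X)-m\dot w-\beta w\dot m=\cM\zeta-\frac{w\nu}\al
\]
has zero mean. On the other hand,
\[
\dot b=d(m\dot w+\beta w\dot m)+(1-\beta)(\dot m\,dw-\dot w\,dm).
\]
Let $V(y):=\exp\ov{\log J}$ and
\[
\cA\xi:=-\Pi\Big\{\cJ\xi-(1-\beta)\Big[\Big(Xm-\frac mc\,\ov{Xm}\Big)dw-\frac{\ov{b(X)}}c\,dm\Big]\Big\}.
\]
Combining these formulas with \eqref{var2}, we arrive at
\begin{equation}\label{lin}
\begin{aligned}
\dot E_1&=-(\cA\xi-d\pi+\nu\,dw)+\Pi\, d\big((a-b)(X)\big),\\
\dot E_2&=V^{-1}\Div(VX)+\Pi(XE_2),\\
\dot E_3&=-\ov{(a-b)(X)}.
\end{aligned}
\end{equation}
By \eqref{ab}, the last term in each line is bilinear in $E(U)$ and $X$.

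Let $H^j$ be the Sobolev space of zero mean functions on $\TT$, with norm $\|\cdot\|_j$. For fixed $y$, put
\[
\|\xi\|_*^2:=\ep^2\|\xi^0\|_1^2+\|\eta\|_1^2,\qquad \langle\cA\xi,\tilde\xi\rangle:=\int_\TT(\cA\xi)(\tilde X)\,d\te ,
\]
where $\tilde X$ is the vector field associated with $\tilde\xi$. We split $\cA$ into blocks. The first superscript indicates the component of the $1$-form $\cA\xi$, and the second indicates whether the block acts on $\xi^0$ or on~$\eta$.

\begin{proposition}\label{P.coer}
As operators from $H^1$ to $H^{-1}$, uniformly in $y$,
\begin{equation}\label{blocks}
\begin{aligned}
\cA^{\te\te}&=-\pd_\te^2+O(\delta),&\qquad \cA^{\te y}&=O(1),\\
\cA^{y\te}&=O(\ep^2),& \cA^{yy}&=-\pd_\te A^TA\,\pd_\te-\omega\pd_\te+O(\delta).
\end{aligned}
\end{equation}
For small $\delta$, the form $\langle\cA\,\cdot,\cdot\rangle$ is uniformly bounded and coercive with respect to $\|\cdot\|_*$, and $\cM$ is uniformly bounded and coercive on~$H^0$.
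\end{proposition}

\begin{proof}
The function $\xi^0$ enters $X$, $\dot T$ and $\dot Y$ with a factor~$\ep^2$. Its only other occurrence is in the term $\dot\tau''\,dT$ of $\cJ\xi$, and $dT=d\te+\ep^2d\tau$. This gives the first column of \eqref{blocks}; in fact all the coefficients of $\cA^{y\te}$ contain the factor~$\ep^2$. The bound for $\cA^{\te y}$ is clear.

For $\ep=0$ and $U=U_0$ we have $\nabla m=0$ and $a_Y=-\mu A^{-T}y$, so
\[
-\cA^{yy}\eta=\Pi\big[A^T\big((A\eta)''-KA\eta\big)+\mu\eta\big]=(A^TA\eta')'+\omega\eta'
\]
by \eqref{A}. This proves \eqref{blocks}. The off-diagonal blocks contribute at most $C\ep\|\xi\|_*\|\tilde\xi\|_*$ to the form, so coercivity follows from \eqref{index}. Finally, as $\bar\zeta=0$ and $\bar m=c$,
\[
\int_\TT\zeta\,\cM\zeta=\int_\TT m\Big(\zeta-\frac{\ov{m\zeta}}c\Big)^2\geq(\min m)\int_\TT\zeta^2 ,
\]
and $m$ is close to $\mu>0$.
\end{proof}

\subsection*{Step 3: Solving the linear problem up to the edge of the jet}

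The principal terms in \eqref{lin} lead to the system
\begin{equation}\label{LP}
\left\{
\begin{array}{rcl}
\cA\xi-d\pi+\nu\,dw&=&f\\
w\nu&=&\al(\cM\zeta-\pi)\\
\Div(VX)&=&q.
\end{array}
\right.
\end{equation}
It degenerates at $|y|=1$, where no boundary condition is imposed.

\begin{proposition}\label{P.lin}
There is an integer $R$ with the following property. For every smooth $1$-form $f$ and function $q$ on $\TT\times\DD$ with zero mean, \eqref{LP} has a smooth solution $(\xi,\pi,\nu)$ with zero mean such that, for all integers $j\geq0$,
\begin{equation}\label{tame}
|(\xi,\pi,\nu)|_j\leq C_j\big(|(f,q)|_{j+R}+|U|_{j+R}\,|(f,q)|_R\big).
\end{equation}
If $f$ and $q$ are $\Gamma$-invariant, so are $X$, $\pi$ and $\nu$.
\end{proposition}

\begin{proof}
The function $V=1+O(\delta)$ depends only on $y$. Replacing $\xi,\cA,\cM$ by $V\xi,\cA/V,\cM/V$, we may assume that $V=1$.

We say that a quantity is $O_s$ if it is bounded by a finite sum of terms
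\[
C\,|(f,q)|_{4+s_0}\,|U|_{4+s_1}\cdots|U|_{4+s_l},\qquad l\geq0,\quad s_0+\dots+s_l\leq s .
\]
The coefficients of $\cA$ and $\cM$ are obtained from the derivatives of $U$ of order at most three by smooth operations and averaging in~$\te$. By the chain rule, a derivative of weight $s'$ of these operators, measured in the operator norms of Proposition~\ref{P.coer}, times an $O_s$ is therefore an $O_{s+s'}$. By \eqref{interp} and Young's inequality, for integer $j$,
\[
O_j\leq C_j\big(|(f,q)|_{4+j}+|U|_{4+j}|(f,q)|_4\big).
\]
It is thus enough to show that every derivative of weight $s$ of the solution is $O_{s+R_1}$, for some $R_1$ independent of~$s$. We will increase $R_1$ a number of times that depends only on $n$ and~$\al$.

\smallskip
\emph{Weak solution.} Let $\cY:=L^2(\DD,w_0^\al dy;H^1)$, and let $\cX$ be the Hilbert space of zero mean pairs $\xi$ with finite norm
\[
\|\xi\|_\cX^2:=\int_\DD w_0^\al\Big(\|\xi\|_*^2+\frac{\|y\cdot\eta\|_0^2}{w_0}+\|\Div X\|_1^2\Big)\,dy .
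\]
The functions $w$ and $w_0$ are comparable. For $|y|\geq\frac12$ they coincide and $\zeta=-y\cdot\eta$. By Proposition~\ref{P.coer}, the form
\[
\mathfrak a(\xi,\tilde\xi):=\int_\DD w^\al\Big(\langle\cA\xi,\tilde\xi\rangle+\frac\al w\int_\TT\tilde\zeta\,\cM\zeta\,d\te\Big)\,dy
\]
is bounded on $\cX$ and coercive on the kernel of $\Div\colon\cX\to\cY$. A right inverse of $\Div$ is given by
\[
\xi^0=0,\qquad \eta(\te,y)=y\int_0^1t^{n-2}q(\te,ty)\,dt .
\]
It is bounded by the Cauchy--Schwarz inequality for $|y|\leq\frac12$. Near $|y|=1$ one uses, along each ray, Hardy's inequality
\[
\int_0^{3/8}t^{\al-1}G^2\,dt\leq C\,G(\tfrac38)^2+C\int_0^{3/8}t^{\al+1}(\pd_tG)^2\,dt .
\]

We apply the Lax--Milgram theorem on the kernel of $\Div$, and then use the right inverse to define the multiplier. This gives a unique pair $(\xi,\Lambda)\in\cX\times\cY^*$ such that $\Div X=q$ and
\begin{equation}\label{weak}
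\mathfrak a(\xi,\tilde\xi)+\Lambda(\Div\tilde X)=\int_{\TT\times\DD}w^\al f(\tilde X)\qquad\text{for all }\tilde\xi\in\cX .
\end{equation}
The solution operator from $\cX^*\times\cY$ to $\cX\times\cY^*$ is uniformly bounded. Define $\pi$ by $\Lambda=w^\al\pi$, and $\nu$ by the second equation in \eqref{LP}. Since
\[
w^\al(-d\pi+\nu\,dw)=-d(w^\al\pi)+\al w^{\al-1}\cM\zeta\,dw,
\]
the system \eqref{LP} holds in the sense of distributions for $|y|<1$. The invariance statement follows from uniqueness.

\smallskip
\emph{Tangential and interior derivatives.} Let $\chi_1$ be a radial cutoff equal to $1$ for $|y|\leq\frac34$ and supported in $|y|<\frac78$. Let $Z_1,\dots,Z_l$ be tangential fields or fields $\chi_1\pd_{y_i}$, of total weight~$s$. Denote by $\phi_t$, $t\in\R^l$, the composition of their flows. It is the product of a translation in $\te$ and a diffeomorphism of $\DD$ that is a rotation for $|y|\geq\frac78$.

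Pull back $X$ by $\phi_t$ as a vector density, $q$ as a density, and $\Lambda$ as a function. This preserves the spaces $\cX$ and $\cY$, the operator $\Div$ and the second term of \eqref{weak}. After a change of variables, the other terms keep their form, with coefficients composed with $\phi_t$ and multiplied by smooth matrices. Where $|y|\geq\frac78$, the weight $w$ and the expression $y\cdot\eta$ are unchanged. The pulled back problem is therefore given by invertible operators between fixed Hilbert spaces that depend smoothly on $t$ in norm, and its data are smooth in~$t$. Hence so is its solution.

Differentiating once in each $t_i$ at $t=0$, we find that the iterated Lie derivative of $(\xi,\Lambda)$ is $O_s$ in $\cX\times\cY^*$. The bound is uniform in $\ep$, because the derivatives of $\cA^{y\te}$ still contain the factor~$\ep^2$. Lie derivatives differ from componentwise derivatives by smooth terms of order zero, and $Z_iw/w$ is smooth. This controls the derivatives of $\eta$ and~$\pi$. Those of $\xi^0$ are controlled, with no factor $\ep$, by the $\te$-component of the first equation,
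\[
\cA^{\te\te}\xi^0=f(\pd_\te)+\pi'-\cA^{\te y}\eta ,
\]
as $\cA^{\te\te}$ has a uniformly bounded inverse. Altogether,
\begin{equation}\label{L2}
\big\|w_0^{\al/2}\,Z_1\cdots Z_l(\xi,\pi)\big\|_{L^2(\TT\times\DD)}=O_{s+1}.
\end{equation}
By the Sobolev embedding, this gives the desired bounds for $(\xi,\pi,\nu)$ on $|y|\leq\frac34$.

\smallskip
\emph{Reduction to an ODE near the edge.} On $\frac12\leq|y|\leq1$ we use $\te$, $y/|y|$ and $w\in[0,\frac38]$ as coordinates, and give $\pd_w$ the weight~$1$. Write $\eta=\eta^\parallel+\zeta\pd_w$ with $\eta^\parallel\perp y$, and set $\xi^\parallel:=(\xi^0,\eta^\parallel)$. Restricting the first equation in \eqref{LP} to the level sets of $w$ eliminates $\nu$:
\begin{equation}\label{par}
(\cA\xi^\parallel)^\parallel=\big(f+d\pi-\cA(0,\zeta\pd_w)\big)^\parallel .
\end{equation}
By \eqref{blocks} and \eqref{index}, the operator on the left is a small perturbation of an invertible block triangular operator $H^1\to H^{-1}$, so its inverse is uniformly bounded. Thus $\xi^\parallel$ is determined by $f$, $\zeta$ and the first tangential derivatives of~$\pi$.

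The remaining equations read
\begin{equation}\label{ode}
\pd_w\zeta=G_1,\qquad \pd_w(w^\al\pi)=\al w^{\al-1}\cM\zeta+w^\al G_2,\qquad \nu=\pd_w\pi-G_2,
\end{equation}
where $G_1:=q-\Div X^\parallel-\zeta\Div\pd_w$ and $G_2:=(\cA\xi-f)(\pd_w)$. On each level set of $w$ we use the norm $\|\cdot\|:=\sup_{y/|y|}\|\cdot\|_1$. By \eqref{par}, $G_1$ and $G_2$ involve at most three tangential derivatives of $(\zeta,\pi)$ and no $w$-derivative. More precisely, Leibniz's rule gives the following.
\begin{itemize}
\item[$(*)$] Let $D$ be a product of tangential fields of weight~$s$. Then $\|\pd_w^iD(G_1,G_2)\|$ is bounded by $O_{i+s+1}$ plus a sum of products of derivatives of the coefficients and one factor $\|\pd_w^{i'}D'(\zeta,\pi)\|$, with $i'\leq i$ and $D'$ tangential. The total weight of the derivatives in each product is at most $i+s+1$.
\end{itemize}

\smallskip
\emph{Removing the weight.} By \eqref{L2}, $(*)$ and the Sobolev embedding on the level sets, the functions $\|D(\zeta,\pi,G_1,G_2)\|$ are $O_{s+R_1}$ in $L^2(w^\al dw)$. Integrating the first equation in \eqref{ode} from $w=\frac38$ and using the Cauchy--Schwarz inequality, we get $\|D\zeta\|\leq w^{(1-\al)/2}O_{s+R_1}$. The second equation then gives
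\begin{equation}\label{pi}
\pi(w)=\al\int_0^1t^{\al-1}(\cM\zeta)(tw)\,dt+I(w),\qquad I(w):=w^{-\al}\int_0^wt^\al G_2(t)\,dt .
\end{equation}
Indeed, the right hand side is $O(w^{(1-\al)/2})$, and the homogeneous solution $w^{-\al}$ is excluded because it is not in $L^2(w^\al dw)$. Therefore
\begin{equation}\label{kappa}
\|D(\zeta,\pi)\|\leq w^{-\kappa}\,O_{s+R_1}\qquad\text{for all tangential }D,
\end{equation}
with $\kappa=(\al-1)/2$, which is half an odd integer.

Suppose that \eqref{kappa} holds for some half-odd $\kappa\in(0,\al)$. By $(*)$ it also holds for $G_1$ and $G_2$, with $R_1+1$ in place of~$R_1$. Integrating again and using \eqref{pi}, we obtain \eqref{kappa} with $\max\{\kappa-1,0\}$ and $R_1+1$. After $\al/2$ repetitions we reach $\kappa=0$.

\smallskip
\emph{Transverse derivatives.} Keeping this value of $R_1$, we prove by induction on $i$ that $\|\pd_w^iD(\zeta,\pi)\|=O_{i+s+R_1}$ for all tangential $D$ of weight~$s$. Let $i\geq1$. As $\pd_w^i\zeta=\pd_w^{i-1}G_1$, the bound for $\zeta$ follows from $(*)$ and the induction hypothesis. This also bounds the corresponding derivative of the first term in \eqref{pi}. For the second term,
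\[
\pd_wI=G_2-\al\int_0^1t^\al G_2(tw)\,dt,
\]
so $\pd_w^iI$ involves only $\pd_w^{i-1}G_2$, and $(*)$ applies again. This closes the induction.

The bounds for $\xi^\parallel$ and $\nu$ follow from \eqref{par} and \eqref{ode}, after one more increase of~$R_1$. In this region each $\pd_{y_i}$ is a smooth combination of $\pd_w$ and tangential fields, so the proof is complete.
\end{proof}

\subsection*{Step 4: The iteration and conclusion of the proof}

The variation \eqref{var3} does not keep $w$ equal to $w_0$ near the edge. We correct this by relabeling the streamlines.

\begin{proposition}\label{P.newton}
There is an integer $R\geq k+4$ with the following property. If $U$ is smooth and invariant and $\ep+|U-U_0|_R\leq\delta$, there is a smooth invariant $W=(\dot\tau,\dot z,\dot m,\dot\psi)$, with $\dot m$ of zero mean, such that
\begin{gather}
|W|_j\leq C_j\big(|E(U)|_{j+R}+|U|_{j+R}|E(U)|_R\big)\quad\text{for all integers }j\geq0,\label{W1}\\
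|E(U)+DE(U)W|_0\leq C|E(U)|_R^2 .\label{W2}
\end{gather}
\end{proposition}

\begin{proof}
We add three variations of $(\tau,z,m,w)$. The first changes only $w$, by $-E_3/c$. Its effect on $E$ is $(f_0,0,-E_3)$, where
\[
f_0:=c^{-1}\,\Pi(m\,dE_3+\beta E_3\,dm).
\]
The second is given by \eqref{var1} and \eqref{var3}, where $(\xi,\pi,\nu)$ is the solution of \eqref{LP} with $f:=E_1+f_0$ and $q:=-VE_2$. By \eqref{lin}, the combined effect of the two is $-E$ plus the last terms in \eqref{lin}.

Let $v(y)$ be the total variation of $w$ so far. Since $\nabla w\neq0$ for $|y|\geq\frac14$, we can define
\[
X_1:=-(1-\chi)\,v\,\frac{\nabla w}{|\nabla w|^2}.
\]
The third variation is $(X_1\tau,A^{-1}(X_1Y),X_1m,X_1w)$. The field $X_1$ is independent of $\te$, so $X_1m$ has zero mean. For the same reason, this variation changes $a$, $b$ and $e$ by their Lie derivatives along $X_1$, and $\log J$ by $X_1\log J$ plus a function of~$y$. These identities are local in $y$, so $X_1$ need not be tangent to the boundary. The effect on $E$ is thus the Lie derivative of $E$ along~$X_1$.

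The total variation of $w$ is now $v+X_1w=\chi v$, so the sum of the three variations corresponds to a variation $W$ of $U$ with $\dot\psi=v$. For $R$ large enough, \eqref{W1} follows from \eqref{tame} and \eqref{interp}. By \eqref{ab}, the left hand side of \eqref{W2} is at most $C|E|_2(|\xi|_1+|X_1|_1)$, and \eqref{tame} bounds this by $C|E|_R^2$.
\end{proof}

It remains to run a Nash--Moser scheme with an approximate inverse, as in~\cite{Ze}. We give the details. The map $E$ involves at most two derivatives of $U$ and is smooth in~$\ep$. By the chain rule and \eqref{interp}, for $|U-U_0|_2$ and $|W|_2$ small we have
\begin{equation}\label{E}
\begin{gathered}
|E(U)|_j\leq C_j(1+|U|_{j+2}),\qquad |DE(U)W|_0\leq C|W|_2,\\
|E(U+W)-E(U)-DE(U)W|_0\leq C|W|_2^2 .
\end{gathered}
\end{equation}
Set
\[
\kappa:=\frac1{8(1+6R)},\qquad j_*:=2R+\frac{2R}\kappa,\qquad t_0:=\ep^{-1/2},\qquad t_{i+1}:=t_i^{3/2}.
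\]
Starting from $U_0$, define $U_{i+1}:=U_i+\cS_{t_i}W_i$, where $W_i$ is given by Proposition~\ref{P.newton} at~$U_i$. We claim that, for small $\ep$ and all $i$,
\begin{equation}\label{ind}
|U_i-U_0|_{2R}\leq\frac\delta2,\qquad |E(U_i)|_0\leq t_i^{-1},\qquad 1+|U_i|_{j_*}\leq t_i^{6R}.
\end{equation}

For $i=0$ this follows from Proposition~\ref{P.setup}. Assume it holds up to the index~$i$. By \eqref{E} and \eqref{W1}, both $|E(U_i)|_{j_*-2R}$ and $|W_i|_{j_*-2R}$ are at most $Ct_i^{6R}$. Interpolation and \eqref{W1} then give, in this order,
\[
|E(U_i)|_{2R}\leq Ct_i^{-(1-\kappa)+6R\kappa}=Ct_i^{-7/8},\qquad |W_i|_R\leq Ct_i^{-7/8},\qquad |W_i|_{2R}\leq Ct_i^{-3/4}.
\]
Using \eqref{smooth}, \eqref{W2} and \eqref{E}, we deduce that
\begin{align*}
|U_{i+1}-U_0|_{2R}&\leq C\sum_{l\leq i}t_l^{-3/4}\leq C\ep^{3/8},\\
|E(U_{i+1})|_0&\leq C\big(|E(U_i)|_R^2+|W_i|_2^2+|W_i-\cS_{t_i}W_i|_2\big)\\
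&\leq C\big(t_i^{-7/4}+t_i^{2+8R-j_*}\big)\leq Ct_i^{-7/4},\\
1+|U_{i+1}|_{j_*}&\leq t_i^{6R}+Ct_i^{2R}|W_i|_{j_*-2R}\leq Ct_i^{8R}.
\end{align*}
The constants do not depend on $i$ or $\ep$, and $t_i\geq\ep^{-1/2}$. For small $\ep$ these bounds imply \eqref{ind} for $i+1$, which proves the claim.

The sequence $U_i$ therefore converges in $C^{2R}$ to an invariant $U$ with $E(U)=0$ and $\|U-U_0\|_{C^{2R}}\leq C\ep^{3/8}$. Theorem~\ref{T.jet} now follows from Proposition~\ref{P.setup}.\qed

\begin{thebibliography}{99}

\bibitem{AM} A. Ambrosetti, A. Malchiodi, \emph{Perturbation methods and semilinear elliptic problems on $\R^n$}, Birkh\"auser, Basel, 2006.

\bibitem{AK} V.I. Arnold, B.A. Khesin, \emph{Topological methods in hydrodynamics}, Springer, New York, 1998.

\bibitem{BFKK} I.B. Bernstein, E.A. Frieman, M.D. Kruskal, R.M. Kulsrud, An energy principle for hydromagnetic stability problems, Proc. Roy. Soc. London A 244 (1958).

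\bibitem{Ca} R. Cardona, Steady Euler flows and Beltrami fields in high dimensions, arXiv:2003.08112.

\bibitem{CS} A. Choffrut, L. Sz\'ekelyhidi, Weak solutions to the stationary incompressible Euler equations, SIAM J. Math. Anal. 46 (2014).

\bibitem{CLV} P. Constantin, J. La, V. Vicol, Remarks on a paper by Gavrilov: Grad--Shafranov equations, steady solutions of the three dimensional incompressible Euler equations with compactly supported velocities, and applications, Geom. Funct. Anal. 29 (2019).

\bibitem{CoSh} D. Coutand, S. Shkoller, Well-posedness in smooth function spaces for the moving-boundary three-dimensional compressible Euler equations in physical vacuum, Arch. Ration. Mech. Anal. 206 (2012).

\bibitem{DEP} M. Dom\'inguez-V\'azquez, A. Enciso, D. Peralta-Salas, Solutions to the overdetermined boundary problem for semilinear equations with position-dependent nonlinearities, Adv. Math. 351 (2019).

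\bibitem{EF} A. Enciso, A.J. Fern\'andez, A new approach to compactly supported stationary Euler flows, arXiv:2610.37251.

\bibitem{EPP} A. Enciso, J. Pe\~nafiel-Tom\'as, D. Peralta-Salas, Counterexamples to Grad's conjecture of any knot type, arXiv:2611.21574.

\bibitem{Ga} A.V. Gavrilov, A steady Euler flow with compact support, Geom. Funct. Anal. 29 (2019).

\bibitem{Gh} R. Ghrist, Steady nonintegrable high-dimensional fluids, Lett. Math. Phys. 55 (2001).

\bibitem{GK} V.L. Ginzburg, B.A. Khesin, Steady fluid flows and symplectic geometry, J. Geom. Phys. 14 (1994).

\bibitem{GLT} J. G\'omez-Serrano, L. Liehr, M.A. Taylor, Counterexamples to Grad's conjecture, arXiv:2609.24739.

\bibitem{GT} M. Gromov, W. Thurston, Pinching constants for hyperbolic manifolds, Invent. Math. 89 (1987).

\bibitem{Lo} D. Lortz, \"Uber die Existenz toroidaler magnetohydrostatischer Gleichgewichte ohne Rotationstransformation, Z. Angew. Math. Phys. 21 (1970).

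\bibitem{LF} L.A. Lyusternik, A.I. Fet, Variational problems on closed manifolds, Dokl. Akad. Nauk SSSR 81 (1951).

\bibitem{NWW} D. Nilsson, E. Wahl\'en, J. Weber, Three-dimensional steady Euler flows with irrational invariant tori: non-flat walls and water waves, arXiv:2612.39691.

\bibitem{PS} F. Pacard, P. Sicbaldi, Extremal domains for the first eigenvalue of the Laplace--Beltrami operator, Ann. Inst. Fourier 59 (2009).

\bibitem{Si} T.C. Sideris, Global existence and asymptotic behavior of affine motion of 3D ideal fluids surrounded by vacuum, Arch. Ration. Mech. Anal. 225 (2017).

\bibitem{Ze} E. Zehnder, Generalized implicit function theorems with applications to some small divisor problems I, Comm. Pure Appl. Math. 28 (1975).

\end{thebibliography}

\end{document}
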